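\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Embedded gropes and slicing links up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57N70}
\keywords{link concordance, homology sphere, grope}

\begin{abstract}
We give a short proof of the theorem of Davis, Orson and Park that any link in a homology sphere becomes freely slice after a homotopy. Since the fundamental group is perfect, the link can be homotoped to bound disjoint gropes in the $3$-manifold. A single commutator relation then verifies the hypothesis of the disk embedding theorem for capped gropes, and the same relation shows that the complement of the resulting slice disks has free fundamental group. The proof does not separate immersed disks or solve a surgery problem.
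\end{abstract}

\maketitle

\section{Introduction}

A natural way to slice a boundary link is to push its Seifert surfaces into the $4$-manifold and compress them along embedded disks. With two or more components, the exterior of the pushed in surfaces has nonabelian free fundamental group. The usual disk embedding theorem is not available for such groups, and a recent preprint~\cite{OAI} announces that it fails for them. One must instead arrange that the loops which arise in constructing the disks are nullhomotopic.

In this article we show that this is easy when the Seifert surfaces extend to disjoint gropes \emph{in the $3$-manifold}. Here is a sketch; see Section~\ref{sec:slicing} for the details. Push the gropes to a single level of a collar of the boundary, and cap them with arbitrary immersed disks lying further inside. A meridian of a second stage surface is a commutator, one of whose entries is parallel to the boundary of the dual second stage surface. That parallel curve can be pushed straight out of the collar and contracted there. So deleting the second stage does not change the fundamental group, and this is what is needed to replace the upper stages with embedded disks.

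\subsection{Freely slice links in a homotopy class}

Let $X$ be a topological $4$-manifold with boundary $Y$. A link $J\subseteq Y$ is \emph{freely slice in $X$} if it bounds a union $\Delta$ of disjoint locally flat disks such that $\pi_1(X\sm\Delta)$ is freely generated by meridians of $J$. Two links are \emph{freely homotopic} if they are homotopic as maps into $Y$, so components may cross themselves and each other. By Freedman~\cite[Theorem~1.4$'$]{F82}, each homology sphere is the boundary of a compact contractible topological $4$-manifold. We give a new proof of the following result.

\begin{theorem}[{Davis--Orson--Park~\cite[Theorem~1.1]{DOP}}]\label{thm:main}
Let $L$ be a link in a homology sphere $Y$, and let $X$ be a contractible topological $4$-manifold with boundary $Y$. Then some link freely homotopic to $L$ is freely slice in $X$.
\end{theorem}

For knots this follows from work of Austin--Rolfsen~\cite{AR}, together with the sliceness of knots of Alexander polynomial one~\cite[Theorem~11.7B]{FQ}. Our argument gives a more general statement. Write $\pi^{(0)}=\pi$ and $\pi^{(h+1)}=[\pi^{(h)},\pi^{(h)}]$ for the derived series of a group $\pi$.

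\begin{theorem}\label{thm:general}
Let $X$ be a simply connected topological $4$-manifold with connected boundary $Y$. If the components of a link $L\subseteq Y$ lie in $\pi_1(Y)^{(3)}$, then some link freely homotopic to $L$ is freely slice in $X$.
\end{theorem}

\subsection{Comparison with earlier work}

The proof in~\cite{DOP} has three parts. First, the relative Whitney trick and an induction over trees of relative Whitney disks are used to separate immersed disks. Second, the link is homotoped to a boundary link by writing its components as products of commutators. Third, the slicing criterion of Cha--Kim--Powell~\cite{CKP} is extended to homology spheres. For this one builds a $4$-manifold bounded by the zero surgery on the link, represents its second homology by $\pi_1$-null transverse pairs with algebraically trivial intersections, embeds these up to $s$-cobordism using \cite[Theorem~6.1]{FQ}, and performs surgery.

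We keep the idea of the second part, including the choice of framings by twisting \cite[Section~4]{DOP}. The first part is not needed, since our immersed disks may intersect in any way. The third is replaced by a direct construction of the slice disks in $X$. Where \cite{DOP} quotes \cite[Theorem~6.1]{FQ}, we quote the disk embedding theorem for capped gropes, in the form given by Cha--Powell~\cite{CP} and only for the trivial group. Both are general embedding theorems in $4$-manifolds with a $\pi_1$-nullity hypothesis, and in both proofs the task is to achieve that hypothesis. We use no result from \cite{DOP} or \cite{CKP}.

Several other ingredients have precedents. Embedded gropes representing elements of the derived series appear in Cochran--Teichner~\cite[Section~3]{CT}. Garoufalidis--Teichner~\cite{GT} slice knots by compressing a pushed in Seifert surface, and Cha--Powell~\cite{CP} slice knots and links directly from capped gropes. The torus in Lemma~\ref{lem:key} is the usual source of transverse surfaces in a grope \cite[Chapter~2]{FQ}. Our slicing criterion, Proposition~\ref{prop:slice}, is close in spirit to Freedman's theorem that Whitehead doubles of boundary links are slice~\cite{F85}, and we do not claim that it gives new slice links in $S^3$.

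\subsection*{Organization of the paper}
Section~\ref{sec:gropes} describes gropes and states the embedding theorem. In Section~\ref{sec:homotopy} we homotope a link so that it bounds gropes. In Section~\ref{sec:slicing} we slice such links and deduce Theorems~\ref{thm:main} and~\ref{thm:general}.

\subsection*{Notation and conventions}
Links are ordered and oriented. Manifolds are oriented, and are compact unless we have deleted a subset. From now on $X$ is a simply connected topological $4$-manifold with connected boundary $Y$.

\section{Gropes and disk embedding}\label{sec:gropes}

In this section we set up a model for gropes that is convenient in both three and four dimensions.

\subsection{Smoothings, framings and meridians}

The complement of an interior point of $X$ has a smooth structure~\cite[Theorem~8.2]{FQ}, and we fix one. Deleting this point changes none of the fundamental groups below, and all our constructions avoid it. We therefore work smoothly, rounding corners as needed, until we apply Theorem~\ref{thm:det}.

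A framed link in $Y$ \emph{bounds framed immersed disks} if its components bound generically immersed disks in $X$ over whose normal bundles the framing extends. The disks may intersect themselves and each other. Every link in $Y$ has such a framing: as $X$ is simply connected, we can choose the disks first and restrict trivializations of their normal bundles.

A properly embedded surface $S$ in a connected $4$-manifold $M$ is \emph{flat} if it has a product neighbourhood $S\times\R^2$. In that case van Kampen's theorem shows that $\pi_1(M\sm S)\to\pi_1(M)$ is onto, with kernel normally generated by one meridian of each component of $S$.

\subsection{Solid gropes}

Let $\Sigma$ be a connected surface of genus $g\geq1$ with one boundary component. Choose simple closed curves $a_1,b_1,\dots,a_g,b_g$ in its interior, disjoint except that $a_j$ meets $b_j$ transversely in one point. We call $\Sigma\times[-1,1]$ a \emph{block}. Its \emph{base} is the curve $\partial\Sigma\times\{0\}$, and its \emph{tips} are the curves $a_j\times\{1\}$ and $b_j\times\{-1\}$. The base and the tips have disjoint annular neighbourhoods in the boundary of the block, that of the base being $\partial\Sigma\times[-1,1]$.

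\begin{definition}
A \emph{solid grope of height $1$} is a block. A \emph{solid grope of height $h+1$} is made from a block, called the \emph{first stage}, by gluing a solid grope of height $h$ to each tip, identifying the annulus around its base with the annulus around that tip. The base of the result is the base of the first stage, and its tips are the tips of the attached gropes.
\end{definition}

This is the regular neighbourhood in $\R^3$ of the standard disk-like symmetric grope \cite[Section~2.1]{FQ}. When a solid grope $H$ is embedded in $Y$, we give its tips the framing induced by $\partial H$.

\begin{lemma}\label{lem:handlebody}
A solid grope is a boundary connected sum of solid tori, one for each tip, in which each tip is a longitude of its own summand.
\end{lemma}

\begin{proof}
View $\Sigma$ as a disk with one band for each of the curves $a_j,b_j$. Then the block is a ball with $1$-handles, and each tip runs once over its own handle and misses the others. This proves the lemma in height $1$. Gluing a solid grope $H'$ to a solid torus along a longitudinal annulus only adds a collar to that annulus in $H'$. So a solid grope of height $h+1$ is a boundary connected sum of the attached gropes of height $h$, formed away from their tips, and the lemma follows by induction.
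\end{proof}

\subsection{Capped gropes}

Let $H$ be a solid grope and let $I$ be an interval. The annuli around the base and the tips, multiplied by $I$, are solid tori $S^1\times I\times I$ in $\partial(H\times I)$. They are the \emph{attaching region} and the \emph{tip regions}. A \emph{model capped grope} is obtained from the \emph{body} $H\times I$ by attaching a $2$-handle $D^2\times I\times I$, called a \emph{cap}, to each tip region using this product structure. Its \emph{first stage surface} is $\Sigma\times\{0\}$ in the first stage of $H$, placed at the midpoint of $I$.

Take finitely many model capped gropes, introduce any plumbings and self-plumbings among their caps, and embed the result in a $4$-manifold $M$ so that it meets $\partial M$ exactly in the attaching regions. The image is a \emph{properly immersed capped grope} in $M$.

\begin{theorem}[{Disk embedding for capped gropes~\cite[Theorem~3.4]{CP}}]\label{thm:det}
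Let $G$ be a properly immersed capped grope of height $2$ in a $4$-manifold $M$. Let $S$ be the union of its first stage surfaces, and let $\nu G$ be a regular neighbourhood of $G$. Suppose that every loop in $\nu G\sm S$ is nullhomotopic in $M\sm S$. Then there are disjoint flat disks in $M$ with the same framed boundary as $G$. That is, the attaching regions, with their product structures, extend to disjoint topologically embedded $2$-handles in $M$.
\end{theorem}

Cha--Powell allow any height at least $1.5$, and ask only that the image of $\pi_1(\nu G\sm S)\to\pi_1(M\sm S)$ be a good group for each choice of basepoint. We have stated the case where this image is trivial. The proof uses the nullhomotopies to build a capped tower, to which the theory of Freedman--Quinn~\cite{FQ} applies. There is no hypothesis on $\pi_1(M)$. Compactness of $M$ is also immaterial, since one may pass to a compact submanifold containing $\nu G$ and finitely many nullhomotopies.

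\section{Homotoping a link to the base of a grope}\label{sec:homotopy}

By Lemma~\ref{lem:handlebody} a solid grope is a thickened graph, so any map from it to $Y$ is homotopic to an embedding. This observation supplies the only homotopy of the link that we need.

\begin{proposition}\label{prop:homotopy}
Let $h\geq1$, and let $L\subseteq Y$ be a link whose components lie in $\pi_1(Y)^{(h)}$. Then $L$ is freely homotopic to the base of a union of disjoint solid gropes of height $h$ in $Y$, whose tips bound framed immersed disks in $X$.
\end{proposition}

\begin{proof}
A loop in $\pi_1(Y)^{(h)}$ is a nonempty product of commutators of elements of $\pi_1(Y)^{(h-1)}$. It therefore extends to a map of a block, sending the base to the given loop and the tips to loops in $\pi_1(Y)^{(h-1)}$. By induction on $h$, it extends to a map of a solid grope of height $h$. Doing this for each component gives a disjoint union $H$ of solid gropes and a map $f\colon H\to Y$ taking the base to $L$.

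By Lemma~\ref{lem:handlebody}, $H$ is a regular neighbourhood of a graph $\Gamma$ consisting of the cores of the solid tori joined by trees. By general position we may homotope $f$ so that it embeds $\Gamma$. The images of the cores form a link, and we choose a framing of this link that bounds framed immersed disks. Thicken $f|_\Gamma$ to an embedding $e\colon H\to Y$, twisting each solid torus so that its tip is the longitude given by the chosen framing. The framed link of tips is then isotopic to the framed link of cores, so it also bounds framed immersed disks. Since $H$ deformation retracts to $\Gamma$, the maps $e$ and $f$ are homotopic. Hence the base of $e(H)$ is freely homotopic to $L$.
\end{proof}

\section{Links that bound gropes are freely slice}\label{sec:slicing}

The goal of this section is the following criterion.

\begin{proposition}\label{prop:slice}
Let $J$ be the base of a union $H$ of disjoint solid gropes of height $3$ in $Y$, whose tips bound framed immersed disks in $X$. Then $J$ is freely slice in $X$.
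\end{proposition}

We begin by pushing the first stage into $X$; see Figure~\ref{fig:collar}. Fix a collar $Y\times[0,3]\subseteq X$ with $Y\times\{0\}=\partial X$. Let $X_0\cong X$ be the closure of its complement.

Write $B=F\times[-1,1]$ for the union of the first stages of $H$, so that $F$ is a union of disjoint Seifert surfaces for the $n$ components of $J$. Let $a_j,b_j$ run over the chosen curves on all components of $F$. Let $C$ be a thin collar of $\partial F$ in $F$, and let $F_0$ be the closure of $F\sm C$. After a small isotopy of $J$, we regard it as the union of the cores of the solid tori $C\times[-1,1]$. Set
\[
P=\bigl(B\times[1,2]\bigr)\cup\bigl(C\times[-1,1]\times[0,1]\bigr)
\qquad\text{and}\qquad M=\overline{X\sm P}.
\]
Straightening the bend near $C$ identifies $P$ with $B\times[1,2]$, carrying $P\cap Y$ to the attaching regions and fixing the tip regions. Thus $M$ is the exterior of the pushed in Seifert surfaces. Finally, set
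\[
X'=\overline{X\sm(B\times[0,2])}\subseteq M.
\]
Increasing the collar coordinate deformation retracts $X'$ onto $X_0$, so $X'$ is simply connected.

\begin{figure}[h]
\begin{tikzpicture}[xscale=1.15,yscale=.8]
\draw[fill=gray!40] (0,0)--(.6,0)--(.6,1)--(3,1)--(3,2)--(0,2)--cycle;
\draw[fill=gray!8] (.6,0) rectangle (3,1);
\draw[fill=blue!10] (3,1) rectangle (6.4,2);
\draw[blue,very thick] (3,1.5)--(4.3,1.5);
\draw[red,thick] (6.4,1.5)--(6.8,1.5)--(6.8,3)
  .. controls (6.8,4.4) and (5.4,4.2) .. (5.9,3.6)
  .. controls (6.2,3.3) and (7,3.5) .. (7.2,3.9);
\draw[thick] (-.8,0)--(8,0);
\draw[dashed] (-.8,3)--(8,3);
\foreach \t in {0,1,2,3} \node[left] at (-.8,\t) {\small$\t$};
\node[right] at (8,0) {$Y$};
\node at (1.5,1.5) {$P$};
\node at (1.8,.5) {$R$};
\node[blue] at (4.5,1.5) {$S$};
\node at (5.55,1.5) {\small$U\times[1,2]$};
\node[red,right] at (6.8,2.3) {\small caps};
\node at (2.5,3.6) {$X_0$};
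\end{tikzpicture}
\caption{A schematic of the collar. The region $X'$ is everything outside $P\cup R$. It contains the upper stages $U\times[1,2]$ and their caps.}
\label{fig:collar}
\end{figure}

We need two lemmas. The first is a standard computation.

\begin{lemma}\label{lem:free}
The group $\pi_1(M)$ is freely generated by meridians of $J$.
\end{lemma}

\begin{proof}
We obtain $M$ from $X'$ by attaching $R=F_0\times[-1,1]\times[0,1]$ along $F_0\times\{\pm1\}\times[0,1]$. Each of the $n$ components of $R$ is the product of a connected space with $[-1,1]$, attached along its two ends to the simply connected space $X'$. By van Kampen's theorem, $\pi_1(M)$ is freely generated by $n$ loops, the $i$th of which crosses the $i$th component of $R$ once and otherwise lies in $X'$. A meridian of the $i$th component of $J$, based by an arc in $Y\sm\Int B$, is such a loop.
\end{proof}

The second lemma is the main point, and we will apply it twice. Let $Q$ be the square $[-1,1]\times[1,2]$, so that $B\times[1,2]=F\times Q$ and $F_0\times\partial Q\subseteq\partial M$. Put $q_\pm=(\pm1,\frac32)\in\partial Q$. The cores of the tip regions of $P$ are the curves $a_j\times q_+$ and $b_j\times q_-$. Let $a_j'$ and $b_j'$ be nearby parallel copies of $a_j$ and $b_j$ in $F$. We call $a_j'\times q_+$ and $b_j'\times q_-$ the \emph{parallel curves}.

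\begin{lemma}\label{lem:key}
Let $S\subseteq M$ be a union of disjoint connected flat surfaces, one bounded by each of the curves $a_j\times q_+$ and $b_j\times q_-$. If all the parallel curves are nullhomotopic in $M\sm S$, then $\pi_1(M\sm S)\to\pi_1(M)$ is an isomorphism.
\end{lemma}

\begin{proof}
It suffices to show that a meridian of each component of $S$ is nullhomotopic in $M\sm S$. The torus $a_j'\times\partial Q\subseteq\partial M$ meets $\partial S$ transversely in a single point, namely $(a_j'\cap b_j)\times q_-$. Remove a small disk about this point. What remains is a punctured torus in $M\sm S$, whose boundary is a meridian of the surface bounded by $b_j\times q_-$. So this meridian is a commutator of the parallel curve $a_j'\times q_+$ and a circle $\{\mathrm{pt}\}\times\partial Q$. The first of these is nullhomotopic in $M\sm S$, and hence so is the meridian. The torus $b_j'\times\partial Q$ does the same for the surface bounded by $a_j\times q_+$.
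\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Let $U$ be the closure of $H\sm B$. It is a union of solid gropes of height~$2$, one on each tip of $B$. We will cap $U\times[1,2]$, replace it with embedded disks, and use those disks to slice $J$.

\smallskip\noindent\emph{Step 1: a capped grope in $M$.}
The body $U\times[1,2]$ lies in $X'$, and its attaching regions are the tip regions of $P$. For each tip $c$ of $U$, let $c^+$ be its pushoff along the outward normal $w$ of $H$. Form a disk by running from $c\times\{\frac32\}$ out to $c^+\times\{\frac32\}$, continuing along $c^+\times[\frac32,3]$, and closing up with one of the given framed immersed disks, placed in $X_0$.

These disks have the framing required of caps. Indeed, the tip region is framed by the normal $v$ to $c$ in $\partial H$ and the collar direction. As the disk turns the corner, this framing becomes $(v,\pm w)$, which is the framing of $c$ induced by $\partial H$ and so extends over the disk in $X_0$. The interiors of the disks miss $P$ and the body, and all their double points lie in $X_0$. Thickening them gives a properly immersed capped grope $G$ of height $2$ in $M$, with $G\subseteq X'$.

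\smallskip\noindent\emph{Step 2: embedded disks.}
The union $S$ of the first stage surfaces of $G$ lies in the level $Y\times\{\frac32\}$. The parallel curves lie in the same level and miss $S$. Increasing the collar coordinate moves them into $X_0$ through $X'\sm S$, and they are nullhomotopic in $X_0$. By Lemma~\ref{lem:key}, the map $\pi_1(M\sm S)\to\pi_1(M)$ is injective.

Every loop in $\nu G$ is nullhomotopic in $M$, because $\nu G$ deformation retracts to $G$ and $G$ lies in the simply connected space $X'$. By injectivity, every loop in $\nu G\sm S$ is nullhomotopic in $M\sm S$. Theorem~\ref{thm:det} now gives disjoint $2$-handles in $M$, attached to the tip regions of $P$ by their product structures. Let $D$ be the union of their cores.

\smallskip\noindent\emph{Step 3: the slice disks.}
Let $N$ be the union of $P$ and these $2$-handles. Because the handles respect the product structures, $N\cong\widehat B\times I$, where $\widehat B$ is obtained from $B$ by attaching a $3$-dimensional $2$-handle along each tip. By Lemma~\ref{lem:handlebody}, each component of $\widehat B$ is a $3$-ball. The annulus around its base lies in the boundary sphere, so the ball and annulus form a pair homeomorphic to $(D^2\times I,\partial D^2\times I)$. Hence $(N,N\cap Y)$ is a disjoint union of $n$ copies of $(D^2\times D^2,\partial D^2\times D^2)$. The union $\Delta$ of the disks $D^2\times\{0\}$ is a collection of disjoint flat slice disks for $J$.

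It remains to compute the fundamental group. Both $X\sm\Delta$ and $M\sm D$ deformation retract onto $X\sm\Int N$, by radial retractions in $N$ and in the $2$-handles respectively. (Here $\Int N$ is the interior as a subset of $X$.) Each parallel curve bounds a parallel copy of a disk of $D$ inside its $2$-handle, and so is nullhomotopic in $M\sm D$. Applying Lemma~\ref{lem:key} to $D$, we obtain
\[
\pi_1(X\sm\Delta)\cong\pi_1(X\sm\Int N)\cong\pi_1(M\sm D)\cong\pi_1(M).
\]
These isomorphisms are induced by inclusions, so they preserve the meridians of $J$. By Lemma~\ref{lem:free}, $J$ is freely slice in $X$.
\end{proof}

\begin{remark}
The caps of $G$ could be made pairwise disjoint, by starting from height $4$ and applying contraction and push-off~\cite[Section~2.3]{FQ} to the top stage. This is unnecessary, because the nullhomotopies in Step~2 are allowed to cross the caps. They only have to avoid $S$, which lies in one level of the collar. This is where it matters that the gropes are embedded in the $3$-manifold.
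\end{remark}

We can now prove the theorems of the introduction, beginning with the general one.

\begin{restated}
Let $X$ be a simply connected topological $4$-manifold with connected boundary $Y$. If the components of a link $L\subseteq Y$ lie in $\pi_1(Y)^{(3)}$, then some link freely homotopic to $L$ is freely slice in $X$.
\end{restated}

\begin{proof}
Apply Proposition~\ref{prop:homotopy} with $h=3$, and then Proposition~\ref{prop:slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H_1(Y;\mathbb Z)=0$, the group $\pi_1(Y)$ is perfect, so $\pi_1(Y)^{(3)}=\pi_1(Y)$. As $X$ is simply connected, Theorem~\ref{thm:general} applies to every link in $Y$.
\end{proof}

\end{document}
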